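\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\hdim}{\dim_{\mathrm H}}
\newcommand{\pdim}{\dim_{\mathrm P}}

\begin{document}

\title[Infinitely badly approximable matrices for several shifts]{Hausdorff dimension of matrices that are\\ infinitely badly approximable for several shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
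The classical theorems of Chebyshev and Minkowski show that an irrational number admits inhomogeneous approximations at Dirichlet's rate for every shift. For systems of linear forms this can fail. Recently the dimension of the set of matrices for which it fails was found for one prescribed shift, and for finite families of shifts detected by a single character. In this paper we treat an arbitrary countable family $\B\subset\R^{m+n}/\Z^{m+n}$. Namely, we find the Hausdorff dimension of
$$
\E(\B):=\Big\{A\in\R^{m\times n}:\ \lim_{(p,q)\in z,\ |q|\to\infty}|q|^{n/m}|Aq+p|=\infty\ \text{ for every } z\in\B\Big\}.
$$
The set has dimension $mn-\frac{mn}{m+n}$, or has dimension $m(n-1)$, or is empty, according to the position of $\B$ relative to the subtori of dimensions two and one. As a consequence we determine which congruence conditions can be added to Dirichlet's theorem, and the dimension of the exceptional set in the remaining cases.
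\end{abstract}

\section{Statement of Results}

A recurring question in Diophantine approximation is \emph{how much of Dirichlet's theorem survives when the approximating vectors are shifted, or are made to satisfy congruences}. Fix $m,n\in\N$, put $d=m+n$, and write vectors of $\R^d$ as $(p,q)$ with $p\in\R^m$ and $q\in\R^n$. By Dirichlet's theorem, for every $A\in\R^{m\times n}$ there is a constant $C$ for which
\begin{equation}\label{dir}
|q|^{n/m}|Aq+p|\le C
\end{equation}
has integer solutions with $|q|$ arbitrarily large. If $m=n=1$ and $A$ is irrational, the same is true when $(p,q)$ runs over any coset of $\Z^2$. This goes back to Chebyshev and Minkowski \cite[Chapter III]{Cas}; see \cite{Har} for the case of congruences. Khintchine discovered that in higher dimensions the statement may fail \cite[Chapter V]{Cas}.

We regard the points of $\T^d=\R^d/\Z^d$ as cosets. A matrix $A$ is \emph{infinitely badly approximable} for $z\in\T^d$ if, for every $C$, the solutions $(p,q)\in z$ of \eqref{dir} have bounded $q$. For $\B\subset\T^d$, let $\E(\B)$ be the set of matrices that are infinitely badly approximable for every $z\in\B$. An ordinary shift $b\in\T^m$ is identified with $(-b,0)\in\T^d$. In that case the requirement is that $|q|^{n/m}\operatorname{dist}(Aq-b,\Z^m)\to\infty$ as $|q|\to\infty$ in $\Z^n$.

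Recall that $A$ is \emph{singular} if, for every $\epsilon>0$ and all large $Q$, there is $(p,q)\in\Z^d$ with $0<|q|\le Q$ and $|Aq+p|\le\epsilon Q^{-n/m}$. Every infinitely badly approximable matrix is singular. After the work of Cheung \cite{Ch}, Cheung--Chevallier \cite{CC} and Kadyrov--Kleinbock--Lindenstrauss--Margulis \cite{KKLM}, the Hausdorff and packing dimensions of the singular set were found in \cite[Theorem 3.1]{DFSU}.

\begin{thm}[Das--Fishman--Simmons--Urba\'nski, 2024]\label{DFSU}
If $d\ge3$, the set of singular $m\times n$ matrices has Hausdorff and packing dimension
$$D:=m n-\frac{mn}{m+n}.$$
\end{thm}

Kim \cite{Kim} conjectured that $\hdim\E(\{b\})=D$ for every nonzero $b\in\T^m$, and proved this for $m=1$. Mirzadeh \cite{Mir} recently established the conjecture and went on to consider several shifts at once. A \emph{common obstruction} for $\B\subset\T^m$ is a vector $y\in\Z^m$ such that $y\cdot b\notin\Z$ for all $b\in\B$.

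\begin{thm}[Mirzadeh, 2026]\label{Mir}
Let $d\ge3$ and let $\B\subset\T^m\setminus\{0\}$ be finite and nonempty.
\begin{itemize}
\item[(a)] \cite[Theorem 1.3]{Mir} If $\B$ has a common obstruction, then $\hdim\E(\B)=\pdim\E(\B)=D$.
\item[(b)] \cite[Corollary 1.4]{Mir} If $(m,n)=(2,1)$ and $\B$ has no common obstruction, then $\E(\B)\subset\Q^2$.
\end{itemize}
\end{thm}

This leaves open the families without a common obstruction when $(m,n)\ne(2,1)$, as well as infinite families and shifts of the variable $q$. In this paper we settle all of these cases for countable $\B$. A \emph{subtorus} is the image in $\T^d$ of a rational subspace, and a \emph{circle} is a one-dimensional subtorus. Points of finite order are called \emph{rational}. The decisive condition turns out to be the following one:
\begin{equation}\label{cond}
\text{for every $M\in\N$, some two-dimensional subtorus contains no $z\in\B$ with $Mz=0$.}
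\end{equation}

\begin{thm}\label{main}
Let $d\ge3$ and let $\B\subset\T^d$ be a nonempty countable set satisfying \eqref{cond}. Then
$$\hdim\E(\B)=\pdim\E(\B)=D.$$
Moreover, every nonempty open subset of $\R^{m\times n}$ contains a compact subset of $\E(\B)$ of Hausdorff dimension $D$ which has no very well approximable element.
\end{thm}

Here $A$ is \emph{very well approximable} if \eqref{dir} has integer solutions with arbitrarily large $|q|$ after $n/m$ is replaced by some larger exponent. In the remaining case only degenerate matrices occur.

\begin{thm}\label{deg}
Let $\B\subset\T^d$ be nonempty and countable, and suppose that $d=2$ or that \eqref{cond} fails. Let $\mathcal V$ be the set of primitive vectors $v=(p,q)\in\Z^d$ with $q\ne0$ for which the circle determined by $\R v$ is disjoint from $\B$. Put $\mathcal M_v=\{A:Aq+p=0\}$. Then $\E(\B)\subset\bigcup_{v\in\mathcal V}\mathcal M_v$, and $\E(\B)$ contains almost every point of each of these affine spaces. In particular, $\E(\B)$ is empty if $\mathcal V$ is empty, and has dimension $m(n-1)$ otherwise.
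\end{thm}

For ordinary shifts the two theorems give the following complete form of Theorem \ref{Mir}.

\begin{cor}\label{ord}
Let $d\ge3$ and let $\B\subset\T^m\setminus\{0\}$ be nonempty and countable.
\begin{itemize}
\item[(a)] If $n\ge2$, then $\hdim\E(\B)=D$.
\item[(b)] Let $n=1$. If for every $M$ some circle in $\T^m$ contains no $b\in\B$ with $Mb=0$, then $\hdim\E(\B)=D$. Otherwise $\E(\B)$ is the set of $A\in\Q^m$ whose integer multiples modulo $\Z^m$ avoid $\B$.
\end{itemize}
\end{cor}

For rational points we obtain a classification of the congruence conditions compatible with Dirichlet's theorem.

\begin{cor}\label{cong}
Let $\mathcal C$ be a nonempty set of nonzero elements of $(\Z/N\Z)^d$, and let $r$ be the largest rank of a free direct summand disjoint from $\mathcal C$. Let $X$ be the set of $A$ such that, for every $C$, \eqref{dir} has only finitely many integer solutions with $q\ne0$ and $(p,q)\bmod N\in\mathcal C$. Then $X=\varnothing$ if $r=0$, and
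$$
\hdim X=\begin{cases} m(n-1)&\text{if } r=1,\\ D&\text{if } r\ge2.\end{cases}
$$
\end{cor}

\begin{rem}
A common obstruction is thus not necessary in general. The three points of order two in $\T^2$ have none. The corresponding set is countable for $2\times1$ matrices, but it has dimension $D=3$ for $2\times2$ matrices. Indeed, for $n\ge2$ one may take all nonzero rational shifts at once without losing dimension. Note also that irrational points play no part in \eqref{cond}.
\end{rem}

As in \cite{Ch,CC,Mir}, we construct a Cantor set by following a chain of short lattice vectors. In the proof of Theorem \ref{Mir}(a) the short vector belongs to the dual lattice and has to detect all the shifts by itself. We keep a short vector in the lattice itself, so that every coset becomes a sparse family of parallel lines. The arithmetic of $\B$ then matters only when one short vector is exchanged for the next, through the plane that the two vectors span. Lemma \ref{line} refines a device from the proof of \cite[Theorem 1.3]{Mir}, and the first half of \S\ref{S3} adapts the proof of \cite[Corollary 1.4]{Mir}.

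\section{Preliminaries and auxiliary results}

Vectors are measured in the Euclidean norm and matrices in the operator norm. For a real number, $\|\cdot\|$ is the distance to $\Z$. Implied constants depend only on $m$ and $n$ unless we say otherwise.

\subsection{Hausdorff dimension}
Our lower bound rests on the following standard fact \cite[Chapter 4]{Fal}.

\begin{pro}[Mass Distribution Principle]\label{mdp}
If a compact set $F$ carries a probability measure which gives mass at most $r^\alpha$ to every ball of sufficiently small radius $r$, then $\hdim F\ge\alpha$.
\end{pro}

\subsection{Lattices and Diophantine approximation}
Write $\R^d=E^+\oplus E^-$ with $E^+=\R^m$ and $E^-=\R^n$, and accordingly $w=(w^+,w^-)$. Put $\kappa=1/m+1/n$ and
$$
g_tw=(e^{t/m}w^+,e^{-t/n}w^-),\qquad u_xw=(w^++xw^-,w^-),\qquad L_t(A)=g_tu_A .
$$
Then
\begin{equation}\label{comm}
L_{t+s}(A+e^{-\kappa t}x)=g_su_xL_t(A)=u_{e^{\kappa s}x}L_{t+s}(A).
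\end{equation}
We refer to the replacement of $A$ by $A+e^{-\kappa t}x$ as the \emph{shear $x$ at time $t$}. By \eqref{comm}, a bounded shear at time $t$ distorts lengths at all times up to $t$ by a bounded factor.

Let $L\in\mathrm{SL}_d(\R)$, let $V\neq\R^d$ be a rational subspace, and let $z\in\T^d$. Define
\begin{gather*}
\delta_L(z,V)=\min\{|Lw|:w\in z+V\},\qquad
\lambda_L(V)=\min\{|Lw|:w\in(\Z^d+V)\setminus V\},\\
\sigma_L(V)=\operatorname{covol}\big(L(V\cap\Z^d)\big)^{-1/(d-\dim V)}.
\end{gather*}
The orthogonal projection of $L\Z^d$ to $(LV)^\perp$ is a lattice with first minimum $\lambda_L(V)$ and covolume $\sigma_L(V)^{d-\dim V}$. We write $v$ in place of $V=\R v$, and we put $\delta_L(z)=\delta_L(z,\{0\})$.

We use two consequences of Minkowski's second theorem. If a lattice in $\R^k$ has covolume $\sigma^k$ and first minimum at least $c\sigma$, then it has a basis of vectors of length $O_c(\sigma)$. If $Y$ is at least its last minimum, then each of its cosets has $O((Y/\sigma)^k)$ points in a ball of radius $Y$.

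Let $\lambda_1(t)\le\dots\le\lambda_d(t)$ be the successive minima of $L_t(A)\Z^d$. By Dani's correspondence \cite{Dani}, $A$ is singular if and only if $\lambda_1(t)\to0$. Also, $A$ is not very well approximable if $\lambda_1(t)\ge e^{-o(t)}$. The inhomogeneous counterpart is well known, and we include the short proof.

\begin{lem}\label{dani}
$A$ is infinitely badly approximable for $z$ if and only if $\delta_{L_t(A)}(z)\to\infty$ as $t\to\infty$.
\end{lem}

\begin{proof}
A solution $(p,q)\in z$ of \eqref{dir} has bounded image under $L_t(A)$ for $t=n\log|q|$. Conversely, suppose that $L_{t_j}(A)(p_j,q_j)$ is bounded, where $(p_j,q_j)\in z$ and $t_j\to\infty$. These vectors satisfy \eqref{dir} with a fixed $C$, so we are done if $q_j$ is unbounded. Otherwise $Aq+p=0$ for some $(p,q)\in z$. Adding to this vector the integer solutions given by Dirichlet's theorem produces the required solutions in $z$.
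\end{proof}

\subsection{Random shears}
Let $V\subset E^-$ be a subspace, let $\theta\in V$ be a unit vector, and let $0\le h\le1$. An \emph{$h$-random shear} is a random matrix $x:E^-\to E^+$ of the following kind. It sends an orthonormal basis of $E^-\cap V^\perp$ to independent uniform points of the unit ball of $E^+$. It vanishes on $V\cap\theta^\perp$. Finally $x\theta=hX$, where $X$ is a further independent uniform point of the unit ball. Note that $|x|\le\sqrt n$.

\begin{lem}\label{count}
Let $k=\dim V$, and let $G\subset V^\perp$ satisfy $\#\{w\in G:|w|\le Y\}\le\Delta Y^{d-k}$ for all $Y>0$. For $t\ge0$ and $r>0$, the expected number of $w\in G$ for which $g_tu_x(w+V)$ meets the ball $B(0,r)$ is
$$\ll\Delta r^{d-k}e^{-kt/n}(1+he^{\kappa t}).$$
\end{lem}

\begin{proof}
Put $\rho=re^{-t/m}$, $\rho'=re^{t/n}$ and $\ell=h\rho'$. If $w$ is counted, then $|w^-|\le\rho'$ and $|w^++xw^-+\mu X|\le\rho$ for some $|\mu|\le\ell$. Rounding $\mu$ towards zero, we find $j\in\Z$ with $|j|\rho\le\ell$ and
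\begin{equation}\label{event}
|w^++xw^-+j\rho X|\le2\rho .
\end{equation}
For a given pair $(w,j)$, put $Y=\max\{|w^-|,|j|\rho,\rho\}\le\rho'$. The event \eqref{event} is empty unless $|w|\ll Y$. It has probability $O((\rho/Y)^m)$, as one sees by fixing all the uniform points except the one with the largest coefficient. Summing over dyadic values of $Y\in[\rho,\rho']$, the expected number is
$$
\ll\Delta\rho^m\sum_Y Y^{n-k}\big(1+\min\{Y,\ell\}/\rho\big).
$$
If $n>k$, the sum is $O(\rho'^{\,n-k}(1+\ell/\rho))$. If $n=k$, then $w^-=0$, so only $Y\le\max\{\rho,\ell\}$ occur and the same bound holds. Substituting the values of $\rho,\rho',\ell$ gives the lemma.
\end{proof}

For the rest of this section assume $d\ge3$, and put
$$\vartheta=\min\{m/n,2/3\}.$$
Then $\vartheta>1/(d-1)$ if $m\ge2$, while $\vartheta=1/(d-1)=1/n$ if $m=1$. In the next two lemmas $v\in\Z^d$ is primitive, $Lv\in E^-$, and the random shear is taken for $V=\R Lv$.

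\begin{lem}\label{safe}
Let $v_0\in\Z^d\setminus\R v$ and $P=\R v+\R v_0$. Suppose that $|Lv_0|\le1\le\sigma_L(P)$, and that $\lambda_L(P)$ and $\delta_L(z,P)$ are at least $\sigma_L(P)/H$, where $H\ge1$. Then for $R\ge1$ and $T\ge0$,
$$
\mathbb P\Big(\min_{0\le t\le T}\delta_{g_tu_xL}(z)\le R\Big)\ll (HR)^{d-1}|Lv|\big(|Lv_0|^\vartheta+he^{T/m}\big).
$$
\end{lem}

\begin{proof}
Let $G$ be the projection of the coset $Lz$ to $(Lv)^\perp$, and put $\sigma=\sigma_L(P)$. The set $G$ lies on parallel lines which are at distance at least $\sigma/H$ from each other and from the origin. On each line the spacing is $\sigma^{2-d}/|Lv|$, which is at most $|Lv_0|\le\sigma$. Hence $G$ satisfies the hypothesis of Lemma \ref{count} with $\Delta\ll H^{d-1}|Lv|$.

After replacing $R$ by $eR$, it suffices to consider integers $t\in[0,T]$. Put $\eta_t=e^{t/m}|Lv_0|$, so that $|g_tu_xLv_0|\ll\eta_t$. Suppose that one point of the coset has image in $B(0,eR)$. Adding $jv_0$ for $0\le j\le1/\eta_t$, we obtain at least $\max\{1,1/\eta_t\}$ points, distinct modulo $\R v$, whose images have length $O(R)$. By Markov's inequality and Lemma \ref{count}, this has probability
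$$\ll (HR)^{d-1}|Lv|\min\{1,\eta_t\}\big(e^{-t/n}+he^{t/m}\big).$$
It remains to check that $\sum_te^{-t/n}\min\{1,\eta_t\}\ll|Lv_0|^\vartheta$. If $m/n\le2/3$, split the sum at $\eta_t=1$ into two geometric series. Otherwise use $\min\{1,\eta_t\}\le\eta_t^{2/3}$.
\end{proof}

Call the pair $(L,v)$ \emph{$K$-bounded} if $K^{-1}\le|Lv|\le K$ and $\lambda_L(v)\ge K^{-1}$. The point of the next lemma is that $c$ does not depend on $K$.

\begin{lem}\label{recover}
Let $(L,v)$ be $K$-bounded, and let $a,T,\Theta\ge1$. Put $h=0$ if $m=1$, and $h=e^{-a-T/m}/|Lv|$ if $m\ge2$. Let $x$ be $h$-random, and set
$$L'=g_Tu_xL,\qquad\sigma=\big(|Lv|(e^{-T/n}+he^{T/m})\big)^{-1/(d-1)}.$$
For every $\epsilon>0$ there is $c=c(\epsilon)\in(0,1)$ with the following property. If $T$ is large in terms of $\epsilon,K,a,\Theta$, then for any $z\in\T^d$ each of the inequalities
$$
\lambda_{L'}(v)\ge c\sigma,\qquad\delta_{L'}(z,v)\ge\min\{c,\Theta\delta_L(z,v)\}\,\sigma
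$$
fails with probability at most $\epsilon$.
\end{lem}

\begin{proof}
Let $G$ be the projection to $(Lv)^\perp$ of $Lz$, or the set of nonzero points in the projection of $L\Z^d$. The projected lattice has covolume $1/|Lv|$, and its last minimum is at most some $Y_0=Y_0(K)$. The points of $G$ outside $B(0,Y_0)$ therefore satisfy the hypothesis of Lemma \ref{count} with $\Delta\ll|Lv|$. The probability that the line of one of them meets $B(0,c\sigma)$ is $O(c^{d-1})$, and this fixes $c$.

There are $O_K(1)$ other points. Each has length at least $\delta_L(z,v)$ in the first case and at least $1/K$ in the second. So it is enough to prove the following claim. For fixed $\Theta'$, the probability that $g_Tu_x(w+\R Lv)$ meets $B(0,\Theta'|w|\sigma)$ tends to zero as $T\to\infty$, uniformly in nonzero $w\perp Lv$.

By homogeneity assume $|w|=1$. The vector $y=w^++xw^-$ is independent of $X$, and $\mathbb P(|y|\le\eta)\ll\eta^m$ for $\eta>0$. If $m=1$, the event in the claim forces $|y|\le\Theta'\sigma e^{-T}$, and this bound tends to zero because $\sigma\le(Ke^{T/n})^{1/n}$ and $n\ge2$. If $m\ge2$, then $\sigma\le e^{a/(d-1)}$, and the event forces the line $\R X$ to pass within $\Theta'\sigma e^{-T/m}$ of $y$. The direction of $X$ is uniformly distributed, so the claim follows in this case too.
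\end{proof}

\subsection{Planes and lines avoiding a finite set}
For a finite set $\ZZ\subset\T^d$ and $M\in\N$, put
$$\ZZ[M]=\{jMz:\ z\in\ZZ,\ 1\le j\le\#\ZZ\}.$$

\begin{lem}\label{plane}
Let $v\in\Z^d$ be primitive and put $\sigma=\sigma_L(v)$. Suppose that $\lambda_L(v)\ge c\sigma$, and that $\delta_L(z,v)\ge c\sigma$ for all $z\in\ZZ[M]$. Let $v_*\in\Z^d$ be linearly independent of $v$ modulo every prime dividing $M$, and let $\xi\perp Lv$ be a unit vector. Then there is $v'\equiv v_*\pmod M$ with the following properties, where $P=\R v+\R v'$ and $H=H(c,M,\#\ZZ)$.
\begin{itemize}
\item[(i)] The vectors $v,v'$ form a basis of $P\cap\Z^d$.
\item[(ii)] The projection of $Lv'$ to $(Lv)^\perp$ has length at most $H\sigma$, and makes an angle less than $1/10$ with $\xi$.
\item[(iii)] $\lambda_L(P)\ge\sigma_L(P)/H$, and $\delta_L(z,P)\ge\sigma_L(P)/H$ for all $z\in\ZZ$.
\end{itemize}
\end{lem}

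\begin{proof}
The projected lattice has rank $d-1\ge2$, so it has a basis $f_1,\dots,f_{d-1}$ with $f_1$ congruent modulo $M$ to the projection of $Lv_*$. We claim that $f_1$ and $f_2$ can be placed in the open convex cone of vectors making an angle less than $1/10$ with $\xi$.

Take a lattice vector $f$ in the cone which is not parallel to $f_2$, and an integer-valued functional $\phi$ with $\phi(f)=0<\phi(f_2)$. For large $j$, the automorphism $w\mapsto w+jM\phi(w)f$ moves $f_2$ into the cone and preserves residues modulo $M$. Adding a large multiple of $Mf_2$ to $f_1$ then proves the claim.

After rescaling by $\sigma$, a reduced basis and the vector $\xi$ range over a compact set. There are finitely many residues, and the cone condition is open. So we may also assume that $|f_i|\ll_{c,M}\sigma$.

For $0\le j\le\#\ZZ$, lift $f_1+jMf_2$ to a vector $v'_j\equiv v_*\pmod M$, and let $P_j=\R v+\R v_j'$. Each $v_j'$ satisfies (i), (ii) and the first part of (iii), and $\sigma_L(P_j)\asymp\sigma$. Here and below the constants depend on $c,M,\#\ZZ$. If $z_1,\dots,z_{d-1}\in\R/\Z$ are the coordinates of the projection of $Lz$ in our basis, then
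$$\delta_L(z,P_j)\asymp\sigma\max\{\|z_2-jMz_1\|,\|z_3\|,\dots,\|z_{d-1}\|\}.$$
Suppose that this maximum is at most $\eta$ for two indices $j\ne j'$, and put $N=|j-j'|M$. Then $\|Nz_1\|\le2\eta$, and consequently $\|Nz_i\|\ll\eta$ for all $i$. For $z\in\ZZ$ and small $\eta$, this contradicts $\delta_L(Nz,v)\ge c\sigma$. Thus each $z\in\ZZ$ excludes at most one index, and some index remains.
\end{proof}

\begin{lem}\label{line}
Let $l\ge1$. Given fewer than $l$ pairs $(\alpha_i,\beta_i)\in(\R/\Z)^2$, there is an integer $1\le k\le l(8l)^l$ such that $\|\beta_i-k\alpha_i\|\ge\|\beta_i\|/(4l)$ for all $i$.
\end{lem}

\begin{proof}
By Dirichlet's theorem choose $1\le k_0\le(8l)^l$ with $\|k_0\alpha_i\|\le1/(8l)$ for all $i$. Fix $i$, and represent $k_0\alpha_i$ and $\beta_i$ by real numbers $\alpha$ and $\beta$ of least absolute value. If the inequality fails for $k=jk_0$ with $1\le j\le l$, then $|\beta-j\alpha|<|\beta|/(4l)$, because $|\beta-j\alpha|\le5/8$. Two such values of $j$ would give $|\alpha|<|\beta|/(2l)$, and hence $|\beta-j\alpha|>|\beta|/2$, a contradiction. So each $i$ excludes at most one of the $l$ values of $j$.
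\end{proof}

\section{$\hdim\E(\B)$: an upper bound}\label{S2}

Let $\B\ne\varnothing$, $z\in\B$ and $A\in\E(\B)$. Since $\delta_{L_t(A)}(z)\le d\lambda_d(t)$, Lemma \ref{dani} gives $\lambda_d(t)\to\infty$. By Minkowski's second theorem,
\begin{equation}\label{sing}
\lambda_1(t)\to0 .
\end{equation}
Thus $A$ is singular, as was observed for ordinary shifts in \cite{Kim}. For $d\ge3$, Theorem \ref{DFSU} now gives $\hdim\E(\B)\le\pdim\E(\B)\le D$.

\section{Proof of Theorem \ref{deg}}\label{S3}

By assumption some finite set $\F\subset\B$ meets every two-dimensional subtorus. Let $A\in\E(\B)$. Two independent vectors realizing $\lambda_1(t)$ and $\lambda_2(t)$ determine a subtorus, which contains some $z\in\F$. Reducing a representative of $z$ modulo these two vectors gives $\delta_{L_t(A)}(z)\le\lambda_2(t)$. Hence $\lambda_2(t)\to\infty$.

Together with \eqref{sing}, this shows that for every large $t$ there is exactly one primitive pair $\pm v$ with $|L_t(A)v|<1$. This condition is open in $t$, so by connectedness the pair is eventually constant. Writing $v=(p,q)$, we conclude that $Aq+p=0$ and $q\ne0$. If the circle of $v$ contained some $z\in\B$, then $\delta_{L_t(A)}(z)\le|L_t(A)v|\to0$, contrary to Lemma \ref{dani}. Therefore $v\in\mathcal V$ and $A\in\mathcal M_v$.

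Conversely, let $v\in\mathcal V$, $A_0\in\mathcal M_v$ and $z\in\B$. Put $V=\R u_{A_0}v\subset E^-$. The projection of $u_{A_0}z$ to $V^\perp$ is a coset of a lattice and does not contain $0$. So it satisfies the hypothesis of Lemma \ref{count} for some $\Delta$. For a $0$-random shear $x$, the matrix $A=A_0+x$ is uniformly distributed in a neighbourhood of $A_0$ in $\mathcal M_v$, and
$$\mathbb P\big(\delta_{L_t(A)}(z)\le t\big)\ll\Delta t^{d-1}e^{-t/n}.$$
The sum over $t\in\N$ converges. By the Borel--Cantelli lemma and Lemma \ref{dani}, almost every $A\in\mathcal M_v$ is infinitely badly approximable for $z$. Since $\B$ is countable, the theorem follows. \qed

\section{$\hdim\E(\B)$: a lower bound}\label{S5}

Throughout this section $d\ge3$ and \eqref{cond} holds.

\subsection{Preliminaries on the construction}
Call a free direct summand $\Pi$ of rank two in $(\Z/M\Z)^d$ \emph{good} if $M^{-1}\Pi\subset\T^d$ is disjoint from $\B$. By \eqref{cond}, good summands exist for every $M$. The reduction of a good summand modulo a divisor of $M$ is again good. By K\"onig's lemma we may therefore fix good summands $\Pi_M$, $M\in\N$, which are compatible under reduction. For $v\in\Z^d$ we write $v\in\Pi_M$ if its residue lies in $\Pi_M$.

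A \emph{state} is a triple $(A,t,v)$, where $v\in\Z^d$ is primitive and $Lv\in E^-$ for $L=L_t(A)$. It is \emph{$K$-bounded} if $(L,v)$ is. Its \emph{margin} at $z\in\T^d$ is $\delta_L(z,v)$. It is \emph{$(\F,R,\Gamma)$-safe} if for all $T\ge0$ and $0\le h\le1$ an $h$-random shear satisfies
\begin{equation}\label{safety}
\mathbb P\big(\delta_{g_\tau u_xL}(z)\le R\ \text{ for some } z\in\F,\ 0\le\tau\le T\big)\le\tfrac1{10}+\Gamma|Lv|he^{T/m}.
\end{equation}

\subsection{One stage of the construction}
A stage is governed by the following data:
\begin{itemize}
\item a finite set $\F\subset\B$ and a number $R\ge1$;
\item integers $M\mid M'$ such that $M$ annihilates the rational points of $\F$;
\item a finite set $\ZZ$ of irrational points containing the irrational points of $\F$;
\item a finite set $\Y\supset\ZZ[M']$ of irrational points.
\end{itemize}

\begin{pro}\label{stage}
There is $C_0=C_0(m,n)$ with the following property. Given such data and $\Gamma_0>0$, there exist $\Gamma\ge\Gamma_0$, $K_0$ and $\gamma_0>0$ such that the statement below holds for all $K\ge K_0$, all $0<\gamma\le\gamma_0$, and all $T$ large in terms of these quantities.

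Let $(A,t,v)$ be a $K$-bounded state with $v\in\Pi_M$ and with margin at least $\gamma$ on $\ZZ[M']$. Suppose that it is $(\F_0,R_0,\Gamma)$-safe for some $\F_0\subset\F$ and $R_0\le R$. Then there are at least $e^{(d-1)T-\sqrt T}$ states $(A',t+T,v'')$, called its children, which are $K$-bounded and $(\F,R,\Gamma)$-safe, and which satisfy:
\begin{itemize}
\item[(a)] $|A'-A|\le C_0e^{-\kappa t}$, and the matrices $A'$ are $5C_0e^{-\kappa(t+T)}$-separated;
\item[(b)] $\delta_{L_\tau(A')}(z)\ge R_0/C_0$ for $z\in\F_0$ and $t\le\tau\le t+T$.
\end{itemize}
In addition we may require either one of the following.
\begin{itemize}
\item[(c)] $v''\in\Pi_M$ and $v''\notin\R v$. If the parent has margin $\mu$ at $z\in\Y$, then each child has margin at least $\min\{\gamma_0,2\mu\}$ at $z$.
\item[(c$'$)] $v''\in\Pi_{M'}$, and each child has margin at least $\gamma_0$ on $\ZZ$.
\end{itemize}
\end{pro}

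\begin{proof}
Write $L=L_t(A)$. Each child is obtained from $A$ by at most five shears, all of norm $O(1)$. This will give the first part of (a). It also shows that, in checking (b) at a given time, we may ignore the shears made later.

The constants $c$ and $H$ below depend only on the data, and $H$ may increase from line to line. After them we choose, in this order, $\Gamma$, a large number $s$ (needed only if $m=1$), a large number $a$, and then $K_0$ and $\gamma_0$. None of these depends on $K$ or $\gamma$. Finally we choose $\Theta\ge1/\gamma$ and let $T$ be large.

\medskip
\noindent\emph{Step 1: a random shear.}
If $m\ge2$, put $T_1=T$. If $m=1$, define $T_1,T_2$ by
\begin{equation}\label{times}
T_1+s+T_2=T,\qquad|Lv|\,e^{-(T_1+s)/n+T_2}=e^{-a}.
\end{equation}
Apply Lemma \ref{recover} with $T_1$ in place of $T$ and with $\epsilon=1/(10\#\Y+10)$. Let $h$, $x$, $\sigma$ be as in that lemma. We take $a$ so large that $\Gamma e^{-a}\le1/10$. Then the event in \eqref{safety}, for $\F_0$, $R_0$ and $T_1$, has probability at most $1/5$.

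If $m\ge2$, we also require $|X|\ge1/2$, which fails with probability at most $1/4$. In both cases $L_1=g_{T_1}u_xL$ then satisfies $\sigma\le\sigma_{L_1}(v)\le3\sigma$. So with probability at least $2/5$, all the points of $\F_0$ stay at distance more than $R_0$ from the origin up to time $t+T_1$, and
\begin{equation}\label{balanced}
\lambda_{L_1}(v)\ge\tfrac c3\,\sigma_{L_1}(v),\qquad
\delta_{L_1}(z,v)\ge\tfrac13\min\{c,\Theta\delta_L(z,v)\}\,\sigma_{L_1}(v)\quad(z\in\Y).
\end{equation}
Among these shears $x$ choose a maximal $C_1e^{-\kappa T_1}$-separated set, where $C_1=C_1(m,n)$ is large. Since $\kappa mn=d$, comparing volumes shows that its cardinality is
\begin{equation}\label{number}
\gg h^me^{dT}\gg_{K,a}e^{(d-1)T}\quad\text{if } m\ge2,\qquad\qquad\gg e^{\kappa(n-1)T_1}\quad\text{if } m=1.
\end{equation}
Fix one of them. If $m\ge2$, then $|L_1v|\asymp e^{-a}$, and the angle between $L_1v$ and $E^+$ tends to zero as $T\to\infty$. If $m=1$, then $L_1v\in E^-$.

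\medskip
\noindent\emph{Step 2: a plane.}
The reduction of $\Pi_{M'}$ modulo each prime $p\mid M'$ has dimension two. By the Chinese remainder theorem there is $v_*\in\Pi_{M'}$ which is independent of $v$ modulo every such prime. Then $v$ and $v_*$ generate $\Pi_M$ modulo $M$.

Choose a unit vector $\xi\perp L_1v$ making an angle at most $1/10$ with $E^-$, and take $\xi\in E^-$ if $m=1$. Since $\Theta\gamma\ge1$, the inequalities \eqref{balanced} allow us to apply Lemma \ref{plane} with modulus $M'$. We obtain $v'\in\Pi_{M'}$ and a plane $P=\R v+\R v'$.

The lattice $P\cap\Z^d$ reduces modulo $M$ onto $\Pi_M$. Hence the subtorus of $P$ contains no rational point $z$ of $\F$, and for such a point $\delta_{L_1}(z,P)\ge\lambda_{L_1}(P)/M$. Thus, with $L'=L_1$,
\begin{equation}\label{far}
\lambda_{L'}(P)\ge\sigma_{L'}(P)/H,\qquad\delta_{L'}(z,P)\ge\sigma_{L'}(P)/H\quad(z\in\F\cup\ZZ).
\end{equation}
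For any of the maps $L'$ considered below, $\bar v'$ denotes the projection of $L'v'$ to $(L'v)^\perp$. At present $\tfrac c3\sigma_{L_1}(v)\le|\bar v'|\le H\sigma_{L_1}(v)$. In particular $\sigma_{L_1}(P)$ and $\sigma_{L_1}(v)$ are comparable.

\medskip
\noindent\emph{Step 3: an extra move when $m=1$.}
If $m\ge2$, put $L_3=L_1$ and go to Step 4. Suppose that $m=1$. By the choice of $\xi$, a shear of norm at most $1$ which vanishes on $L_1v$ moves $L_1P$ into $E^-$.

Next apply a $0$-random shear for this plane, and flow for time $s$. By \eqref{far}, the projections of the cosets in $\F\cup\ZZ$, and the nonzero points of the projected lattice, satisfy the hypothesis of Lemma \ref{count} with $k=2$ and $\Delta\le H\sigma_{L_1}(P)^{2-d}$. The flow multiplies $\sigma(P)^{d-2}$ by $e^{2s/n}$. Lemma \ref{count} therefore yields a shear for which the resulting map $L_2$ again satisfies \eqref{far}, with a larger $H$ that is \emph{independent of $s$}. Moreover, now
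\begin{equation}\label{short}
|\bar v'|\le He^{-s/n}\sigma_{L_2}(v).
\end{equation}
During these moves the ratios $\lambda(v)/\sigma(v)$ and $\delta(z,v)/\sigma(v)$ change by factors bounded in terms of $s$.

Let $\theta=L_2v/|L_2v|\in E^-$. Apply any shear $y$ with $|y|\le2$ and $y\theta\ge1/2$, and flow for time $T_2$. Put $L_3=g_{T_2}u_yL_2$. For $0\le\tau\le T_2$, the line through $g_\tau u_yL_2v$ makes an angle at least $\arctan(1/2)$ with the hyperplane $E^-$, and $g_\tau$ acts on $E^-$ as a scalar. Hence the map induced by $g_\tau u_y$ on the quotient by this line is a similarity, up to a bounded distortion. It follows that \eqref{far}, \eqref{short} and the ratios just mentioned are preserved up to bounded factors.

By \eqref{times} we have $|L_3v|\asymp e^{-a}$. The angle between $L_3v$ and $E^+$ tends to zero as $T\to\infty$. Throughout Step 3 we have $\sigma(v)\gg e^{a/n}$, and so $\delta(z)\ge\delta(z,v)\ge R$ for $z\in\F$, provided $a$ is large in terms of $s$ and the data. This completes the verification of (b).

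We let $y$ run through a maximal $C_1e^{-\kappa T_2}$-separated set, which has $\gg e^{\kappa nT_2}$ elements. By \eqref{times}, $T_2=T_1/n+O_{K,a,s}(1)$. Together with \eqref{number}, this gives $\gg_{K,a,s}e^{dT_1}\gg_{K,a,s}e^{(d-1)T}$ choices in all.

\medskip
\noindent\emph{Step 4: the new vector.}
In both cases we have reached time $t+T$ with a map $L_3$ which satisfies \eqref{far}. We have $|L_3v|\asymp e^{-a}$, the vector $\bar v'$ makes an angle at most $1/5$ with $E^-$, and
\begin{equation}\label{small}
|\bar v'|\,|L_3v|^\vartheta\le H\zeta,\qquad\text{where}\quad
\zeta=\begin{cases}e^{-a(\vartheta-1/(d-1))}&\text{if } m\ge2,\\ e^{-s/n}&\text{if } m=1.\end{cases}
\end{equation}
Also \eqref{balanced} holds for $L_3$, with $1/3$ replaced by a positive constant depending on $s$. In particular $|\bar v'|\ge1$ when $a$ is large.

Add a multiple of $M'v$ to $v'$ so that the component of $L_3v'$ along $L_3v$ has length at most $M'|L_3v|$. By \eqref{far}, the pair $v,v'$ extends to a basis $v,v',v_3,\dots,v_d$ of $\Z^d$ whose image under $L_3$ is bounded in terms of $a$, $s$ and the data. Let $(z_1,\dots,z_d)$ be the coordinates of $z\in\T^d$ in this basis.

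To obtain (c$'$), put $v''=v'$ and $k=1$. To obtain (c), apply Lemma \ref{line} to the pairs $(z_1,z_2)$ with $z\in\Y$, taking $l=\#\Y+1$, and put $v''=v+kv'$. In either case $v''$ is a primitive vector of $P$, it is not parallel to $v$, and it has the required residue. Note that $k$ is bounded in terms of the data.

For large $a$, the vector $L_3v''$ differs from $k\bar v'$ by at most $k|\bar v'|/10$. So a shear of norm at most $1$ moves it into $E^-$. This produces a state $(A',t+T,v'')$; write $L_4=L_{t+T}(A')$. The state is $K_0$-bounded for some $K_0$ depending only on $a$, $s$ and the data. The required number and separation of the children follow from Steps 1 and 3, when $C_1$ and $T$ are large.

We next check safety. By \eqref{small} we have $|L_4v''|\,|L_4v|^\vartheta\le H\zeta$. If $a$ is large, then also $|L_4v|\le1\le\sigma_{L_4}(P)$. Apply Lemma \ref{safe} to $L_4$, with $v''$ in the role of $v$ and $v$ in the role of $v_0$, and sum over $z\in\F$. For any time horizon $T'$ and any $h$, the probability in \eqref{safety} is at most
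$$\Gamma_1\big(H\zeta+|L_4v''|he^{T'/m}\big),$$
where $\Gamma_1$ depends only on the data. Put $\Gamma=\max\{\Gamma_0,\Gamma_1\}$. Then choose $s$ and $a$ so large that $\Gamma_1H\zeta\le1/10$ and that all the earlier requirements hold. The children are now $(\F,R,\Gamma)$-safe.

It remains to estimate the margins. In case (c$'$) we have $\delta_{L_4}(z,v'')\ge\delta_{L_4}(z,P)\gg1/H$ for $z\in\ZZ$. In case (c), with constants depending only on $a$, $s$ and the data,
$$
\delta_{L_4}(z,v'')\asymp\max\{\|z_2-kz_1\|,\|z_3\|,\dots,\|z_d\|\}\gg\max_{i\ge2}\|z_i\|\asymp\delta_{L_3}(z,v)\qquad(z\in\Y).
$$
Hence $\delta_{L_4}(z,v'')\ge C_2^{-1}\min\{c,\Theta\delta_L(z,v)\}$, where $C_2$ has the same dependence. Take $\gamma_0\le c/C_2$ small enough for case (c$'$) as well, and put $\Theta=\max\{2C_2,1/\gamma\}$. This proves the proposition.
\end{proof}

\subsection{A subset of $\E(\B)$}
Choose finite sets $\varnothing=\F_1\subset\F_2\subset\cdots$ with union $\B$. Choose integers $1=M_1\mid M_2\mid\cdots$ such that $M_i$ annihilates the rational points of $\F_i$. Let $\ZZ_i$ be the set of irrational points of $\F_i$, and put
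$$\mathcal W_i=\ZZ_i\cup\ZZ_{i+1}[M_{i+1}].$$
We start from a state $(A,t,v)$ with $A$ rational and $t$ large. It is $K$-bounded for some $K$, and it is safe for the empty family.

The construction proceeds in rounds. At the start of round $i\ge2$ we have finitely many states with $v\in\Pi_{M_i}$. They are safe for $\F_{i-1}$ and $R=i-1$, and their margins on $\ZZ_i[M_i]$ are bounded below. Round $i\ge1$ has two parts.

\begin{itemize}
\item[(I)] Apply Proposition \ref{stage} repeatedly, with option (c) and the data
$$\F=\F_i,\quad R=i,\quad M=M'=M_i,\quad\ZZ=\ZZ_i,\quad\Y=\ZZ_i[M_i]\cup\mathcal W_i[M_{i+1}].$$
By (c), the children satisfy the hypotheses of the proposition with the same $\Gamma,K,\gamma$. So the same $T$ can be used at every repetition.

Two distinct circles meet only in rational points. Thus if a state has margin zero at some $z\in\Y$, its children have positive margin there. After one stage, the finitely many margins on $\Y$ are therefore all positive. By (c), after finitely many more stages they are all at least $\gamma_0$, and they remain so.

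\item[(II)] Apply Proposition \ref{stage} once, with option (c$'$) and the data
$$\F=\F_i,\quad R=i,\quad M=M_i,\quad M'=M_{i+1},\quad\ZZ=\mathcal W_i,\quad\Y=\mathcal W_i[M_{i+1}].$$
The resulting states satisfy the conditions required at the start of round $i+1$.
\end{itemize}

In round $i$ we always take $T\ge i$ and $e^{-\kappa T}\le1/2$. All the constants $\Gamma,K,\gamma,T$ in all the rounds can be fixed without reference to the numbers of repetitions in part (I). We may therefore choose these numbers afterwards, as large as we please.

Let $t_j$ be the time of the $j$th generation of states, let $T_j=t_{j+1}-t_j$, and let $K_j$ be the value of $K$ used at that stage. We choose the numbers of repetitions so that
\begin{equation}\label{slow}
T_j\to\infty,\qquad T_j+\log K_j=o(t_j).
\end{equation}
Each state of generation $j$ keeps exactly $N_j=\lceil e^{(d-1)T_j-\sqrt{T_j}}\rceil$ children.

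\subsection{Cantor structure}
To a state $(A,t_j,v)$ of generation $j$ attach the closed ball of radius $2C_0e^{-\kappa t_j}$ about $A$. By (a), the ball of a child lies in the ball of its parent. Distinct balls of generation $j$ are at distance at least $C_0e^{-\kappa t_j}$. Let $F$ be the compact set of points which lie in a ball of every generation. By the choice of the initial state, $F$ can be placed in any given nonempty open set.

Let $A\in F$, and let $A'$ be the centre of its ball of generation $j+1$. By \eqref{comm}, for $t\le t_{j+1}$ the maps $L_t(A)$ and $L_t(A')$ differ by a bounded distortion. So (b) gives $\delta_{L_t(A)}(z)\gg i-1$ for $z\in\F_{i-1}$ at all times $t$ of round $i\ge2$. By Lemma \ref{dani}, $F\subset\E(\B)$.

Since the states of generation $j$ are $K_j$-bounded, we also have $\lambda_1(t)\gg K_j^{-1}e^{-T_j}$ for $t_j\le t\le t_{j+1}$. By \eqref{slow}, no element of $F$ is very well approximable.

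\subsection{Mass distribution}
Let $\mu$ be the probability measure on $F$ which gives equal mass to all the balls of each generation. For small $r$, choose $j$ with
$$C_0e^{-\kappa t_{j+1}}\le3r<C_0e^{-\kappa t_j}.$$
A ball $B$ of radius $r$ meets at most one ball of generation $j$. By \eqref{slow},
$$
\mu(B)\le\prod_{i<j}N_i^{-1}\le e^{-(d-1-o(1))t_j}=r^{(d-1)/\kappa-o(1)}.
$$
Since $(d-1)/\kappa=D$, Proposition \ref{mdp} gives $\hdim F\ge D$.

\section{Completing the proofs}

Theorem \ref{main} follows by combining the upper bound of \S\ref{S2} with the set $F$ of \S\ref{S5}.

\begin{proof}[Proof of Corollary \ref{ord}]
If $n\ge2$, any two-dimensional subtorus of $\{0\}\times\T^n$ avoids $\B$, so Theorem \ref{main} applies.

Let $n=1$. Every two-dimensional subtorus of $\T^{m+1}$ contains a circle of $\T^m\times\{0\}$. Conversely, if $S\subset\T^m$ is a circle, then $S\times\T$ meets $\T^m\times\{0\}$ exactly in $S$. So the condition in (b) is equivalent to \eqref{cond}, and if it holds we apply Theorem \ref{main}. If it fails we apply Theorem \ref{deg}. Here $\mathcal M_v$ is the single point $-p/q$, and the circle of $v=(p,q)$ meets $\T^m\times\{0\}$ in the group generated by $p/q$.
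\end{proof}

\begin{proof}[Proof of Corollary \ref{cong}]
We have $X=\E(\B)$ for $\B=N^{-1}\mathcal C$. The map $\mathrm{SL}_d(\Z)\to\mathrm{SL}_d(\Z/N\Z)$ is onto, so the free direct summands of a given rank are exactly the reductions of the primitive sublattices of that rank. Hence \eqref{cond} holds if and only if $r\ge2$, which is impossible when $d=2$. Likewise, some circle avoids $\B$ if and only if $r\ge1$.

If such a circle is generated by $(p,0)$, we may replace this vector by $(p,q)$ with $q=(N,0,\dots,0)$. So $\mathcal V\ne\varnothing$ exactly when $r\ge1$. The result now follows from Theorems \ref{main} and \ref{deg}.
\end{proof}

\section{Final Comments}

Countability cannot be dropped from Theorem \ref{main}. For $n\ge2$ the family $\B=\T^m\setminus\{0\}$ satisfies \eqref{cond}. However, a matrix $A$ is never infinitely badly approximable for a shift of the form $b=Aq$ with $q\in\Z^n$. So $\E(\B)$ consists only of the integer matrices.

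Our proof gives no rate for the divergence of $|q|^{n/m}|Aq+p|$. The time spent in part (I) of a round depends on how well the irrational shifts are approximated by rational points. For a single shift, explicit rates on sets of dimension $D$ are obtained in \cite{Mir}. It would be interesting to know which rates can be achieved simultaneously for a given infinite family.

\end{document}
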